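\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sign-changing isolated singularities]{The space of sign-changing isolated singularities of Schr\"odinger equations with singular potentials and absorption}
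\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed $C^2$ submanifold of codimension at least three in a bounded $C^2$ domain $\Omega\subset\R^N$, and let $z\in\partial\Omega\cup\Sigma$. We describe the set of all real solutions of $-\Delta u-\mu d_\Sigma^{-2}u+|u|^{p-1}u=0$ with zero data on $(\partial\Omega\cup\Sigma)\setminus\{z\}$, for every $N\geq3$ and every subcritical $p$. No assumption is made on sign, symmetry or growth. Let $m$ be the number of independent multipoles at $z$ of order less than $2/(p-1)$. We prove that the solution set is compact, acyclic and finite dimensional, that the weak singularities form an open subset homeomorphic to $\R^m$, and that the strong singularities form a \v Cech cohomology $(m-1)$-sphere. Weak singularities are classified by multipoles, resonant exponents included. The solutions which have a limit profile form a set of dimension exactly $m$, and the dimension of the whole set is less than $e\,m$ for $p$ close to $1$. Singularities can be prescribed independently at finitely many points.
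\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
Throughout, $\Omega\subset\R^N$, $N\geq3$, is a bounded $C^2$ domain and $\Sigma\subset\Omega$ is a closed $C^2$ submanifold of dimension $k<N-2$. We write $d_\Sigma=\mathrm{dist}(\cdot,\Sigma)$ and, for $\mu\le H^2$,
\[
L_\mu=\Delta+\frac{\mu}{d_\Sigma^2},\qquad H=\frac{N-k-2}{2},\qquad \alpha=H-\sqrt{H^2-\mu}.
\]
Our subject is the equation
\begin{equation}\label{eq}
-L_\mu u+g(u)=0\quad\text{in }\Omega\setminus\Sigma,\qquad g(u)=|u|^{p-1}u,\quad p>1.
\end{equation}
Gkikas and Nguyen \cite{GN} studied \eqref{eq} with measures as data on $\partial\Omega\cup\Sigma$. They found that the critical exponent for a singularity at a single point $z$ is
\[
p_z=\frac{N-\alpha}{N-\alpha-2}\quad\text{if }z\in\Sigma,\qquad p_z=\frac{N+1}{N-1}\quad\text{if }z\in\partial\Omega .
\]
When $p<p_z$, every multiple of the Dirac mass at $z$ is an admissible datum. The question left open is what all the singularities at $z$ are in this range.

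The question goes back to the case $\mu=0$, $\Sigma=\{0\}$. There the singularity is removable for $p\geq\frac N{N-2}$ by Brezis and V\'eron \cite{BV}. For smaller $p$, V\'eron \cite{V81} classified the positive singular solutions, and also the sign-changing ones when $p\geq\frac{N+1}{N-1}$, where they are asymptotically radial. Positive solutions are by now well understood. See \cite{GuV,Ci} for a point potential, \cite{GmV,CV} for boundary points, and \cite{Ma} for arbitrary boundary singularities when $\mu=0$.

Sign-changing solutions are harder, because multipoles of higher and higher order appear as $p$ decreases to $1$. Chen, Matano and V\'eron \cite{CMV} classified their asymptotics in the plane. They also identified the leading multipole of a weak singularity for nonresonant exponents. Matano \cite{Mat} studied the planar problem as a dynamical system. In higher dimensions the rescaled solution is known to approach a connected set of solutions of an equation on the sphere (see \cite{V96}), but we know of no description of the set of singularities itself.

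Our aim is to give such a description for \eqref{eq}, in all dimensions and for all $1<p<p_z$. There are three obstacles.
\begin{itemize}
\item Measures do not detect these singularities, and the nodal arguments used in the plane are not available.
\item The profiles on the sphere cannot be listed and may be degenerate, while $g$ is in general only $C^1$.
\item The potential is singular along $\Sigma$ arbitrarily close to $z$, and curvature destroys the scaling invariance.
\end{itemize}

\subsection{Main results}
Put $Q(u)=\int_\Omega(|\nabla u|^2-\mu d_\Sigma^{-2}u^2)\dd x$, and let $\lambda_\mu$ be the infimum of $Q(u)/\|u\|_{L^2}^2$ over $C_c^\infty(\Omega\setminus\Sigma)$. Our standing assumption is
\begin{equation}\label{assump}
\mu\le H^2,\qquad \lambda_\mu>0,\qquad \mu<\Big(\frac{N-2}2\Big)^2 .
\end{equation}
The first two conditions are those of \cite{GN}. The third only excludes the case $k=0$, $\mu=H^2$. Let $\bH\subset L^2(\Omega)$ be the completion of $C_c^\infty(\Omega\setminus\Sigma)$ for the norm $Q^{1/2}$. Zero boundary data are understood in the variational sense.

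\begin{definition}\label{def}
Let $F\subset\partial\Omega\cup\Sigma$ be finite, with $1<p<p_z$ for all $z\in F$. We denote by $\cM_F$ the set of real functions $u$ such that $\chi u\in\bH$ for every Lipschitz function $\chi$ vanishing near $F$, and
\begin{equation}\label{weak}
Q(u,\zeta)+\int_\Omega g(u)\zeta\dd x=0\qquad\text{for all $\zeta\in\bH$ vanishing near $F$}.
\end{equation}
Its topology is given by the seminorms $\|\chi u\|_{\bH}$. We write $\cM_z=\cM_{\{z\}}$ and $\beta=\frac2{p-1}$. An element $u\in\cM_z$ is a \emph{weak singularity} if
\begin{equation}\label{density}
\lim_{r\to0}\ r^{2\beta+2-N}\int_{\Omega\setminus B(z,r)}|u|^{p+1}\dd x=0,
\end{equation}
and a \emph{strong singularity} otherwise. The two classes are denoted by $\cW_z$ and $\cS_z$. In particular $0\in\cW_z$.
\end{definition}

The answer is expressed through the linear model at $z$. If $z\in\Sigma$, write $x=(x',y)\in\R^k\times\R^{N-k}$ with $y$ normal to $\Sigma$ at $z$, and put $D=\{y\neq0\}$, $L^0=\Delta+\mu|y|^{-2}$. If $z\in\partial\Omega$, let $y\in\R$ be the inner normal coordinate, and put $D=\{y>0\}$, $L^0=\Delta$. Let $S=D\cap S^{N-1}$. Let $B^2$ be the Friedrichs extension in $L^2(S)$ of
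\[
-\Delta_S-\mu|y|^{-2}+\Big(\frac{N-2}2\Big)^2,
\]
the term $\mu|y|^{-2}$ being omitted if $z\in\partial\Omega$, and let $B$ be its positive square root. If $B\psi=\kappa\psi$ and $\psi\ne0$, then $|x|^{-\gamma}\psi(x/|x|)$ with $\gamma=\kappa+\frac{N-2}2$ is $L^0$-harmonic. We call it a \emph{multipole of order} $\gamma$.

The orders $\gamma_1<\gamma_2\le\cdots$, repeated according to multiplicity, are explicit (Lemma \ref{spec}). For $z\in\Sigma$ they are
\begin{equation}\label{orders}
\frac{N+k-2}2+\sqrt{(H+\ell)^2-\mu}+i,\qquad \ell,i\geq0 .
\end{equation}
The pair $(\ell,i)$ is counted once for each choice of a basic spherical harmonic of degree $\ell$ in $\R^{N-k}$ and a monomial of degree $i$ in $k$ variables. For $z\in\partial\Omega$ the orders are $N-1+i$, counted once for each monomial of degree $i$ in $N-1$ variables. Set
\[
m=\#\{j:\gamma_j<\beta\},\qquad m^*=\max\{n:\gamma_1+\dots+\gamma_n\le n\beta\}.
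\]
Then $p<p_z$ is equivalent to $m\geq1$. Below, $\dim$ is the covering dimension, and cohomology is \v Cech cohomology with integer coefficients.

\begin{theorem}\label{main}
Let $z\in\partial\Omega\cup\Sigma$ and $1<p<p_z$.

(i) $\cM_z$ is compact, has the cohomology of a point, and $m\le\dim\cM_z\le m^*$.

(ii) $\cW_z$ is open in $\cM_z$ and homeomorphic to $\R^m$.

(iii) $\cS_z$ is compact and has the cohomology of the sphere $S^{m-1}$.
\end{theorem}

The number of orders below $\gamma$ is asymptotic to $2\gamma^{N-1}/(N-1)!$ if $z\in\Sigma$, and to half of this if $z\in\partial\Omega$. Hence $m^*/m\to(\frac N{N-1})^{N-1}<e$ as $p\to1$. For the Thomas--Fermi equation ($N=3$, $k=\mu=0$, $p=\frac32$) one has $m=1+3+5=9$.

The next theorem explains the $m$ parameters. It allows the resonant case, in which $\beta$ is one of the $\gamma_j$, as in the example just given.

\begin{theorem}\label{thmweak}
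Let $1<p<p_z$ and $u\in\cW_z$. For every $u'\in\cW_z\setminus\{u\}$ there is a multipole $\Psi$ of some order $\gamma<\beta$ such that
\begin{equation}\label{lead}
r^\gamma(u'-u)(z+r\,\cdot)\to\Psi\quad\text{in }L^2_{\rm loc}(D)\text{ as }r\to0.
\end{equation}
Conversely, for every multipole $\Psi$ of order $\gamma<\beta$ there is $u'\in\cW_z$ satisfying \eqref{lead}.
\end{theorem}

Starting from $u=0$ and matching one order at a time, one reaches any given weak singularity after finitely many steps.

A \emph{profile} is a solution $\omega\in\mathrm{Dom}(B)$ of
\begin{equation}\label{profile}
B^2\omega+g(\omega)=b^2\omega,\qquad b=\beta-\frac{N-2}2 .
\end{equation}
The set of profiles is denoted by $\cP$. The \emph{limit set} of $u\in\cM_z$ consists of the limit points in $L^2_{\rm loc}(D)$ of $r^\beta u(z+r\,\cdot)$ as $r\to0$. We identify $\omega\in\cP$ with $|x|^{-\beta}\omega(x/|x|)$, and say that $u$ \emph{has limit profile} $\omega$ if its limit set is $\{\omega\}$.

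\begin{theorem}\label{thmstrong}
Let $1<p<p_z$.

(i) The limit set of $u\in\cM_z$ is $\{0\}$ if $u\in\cW_z$. It is a nonempty compact connected subset of $\cP\setminus\{0\}$ if $u\in\cS_z$.

(ii) Every $\omega\in\cP$ is the limit profile of some $u\in\cM_z$.

(iii) The strong singularities which have a limit profile form a set of dimension at most $m-1$. The set of all $u\in\cM_z$ which have a limit profile has dimension exactly $m$.
\end{theorem}

We do not prove that every strong singularity has a limit profile. The method of Simon \cite{Si} requires an analytic nonlinearity. This is the only reason for the gap between $m$ and $m^*$: whenever limit profiles exist, Theorems \ref{main} and \ref{thmstrong} give $\dim\cM_z=m$ and $\dim\cS_z=m-1$.

Our last result shows that $\cM_z$ represents all local singularities at $z$, and that they can be prescribed freely. A \emph{local solution at $z$} is a function which satisfies the conditions of Definition \ref{def} for $\chi$ and $\zeta$ supported in a punctured neighbourhood of $z$.

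\begin{theorem}\label{thmML}
Let $F$ and $p$ be as in Definition \ref{def}. Given a local solution $u_z$ at each $z\in F$, there is exactly one $u\in\cM_F$ such that $u-u_z$ coincides near $z$ with an element of $\bH$, for every $z\in F$. This correspondence is a homeomorphism from $\prod_{z\in F}\cM_z$ onto $\cM_F$.
\end{theorem}

The logarithmic variable and the associated energy are classical in this subject \cite{V81,CMV}. For autonomous elliptic equations in cylinders, finite dimensional attractors and invariant manifolds were constructed in \cite{CMS,Mi,VZ}. Our upper bound $m^*$ combines the volume method of \cite{DO,CI} with a determinant estimate in the spirit of Li and Wang \cite{LW}.

The exact counts come from the absorption, which we use in three ways. It lets us move a singularity from one domain to another by a finite energy correction. It prevents slow decay at resonance. Finally, it bounds the index plus the nullity of every nonzero profile by $m-1$.

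\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} reduces the equation near $z$ to a half-cylinder. Section \ref{sec:bvp} solves the boundary value problem with prescribed singularities and proves Theorem \ref{thmML}. Weak and strong singularities are treated in Sections \ref{sec:weak} and \ref{sec:strong}. Theorem \ref{main} is proved in Section \ref{sec:dim}. The Appendix contains the a priori estimates.

\subsection{Notations}
$\bullet$ $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(S)$. We put $q=\frac{p+1}{p-1}$ and $\kappa_j=\gamma_j-\frac{N-2}2$. Thus $0<\kappa_1\le\kappa_m<b\le\kappa_{m+1}$. In particular $p<\frac{N+2}{N-2}$.

$\bullet$ For $f=f(t,\theta)$, let $|f(t)|_1^2=\|f_t(t)\|^2+\|Bf(t)\|^2$. For an interval $I$, $E(I)$ is the Hilbert space with norm $(\int_I|f|_1^2\dd t)^{1/2}$. We abbreviate $[f]_s=\|f\|_{E(s,s+1)}$.

$\bullet$ $Z=\mathrm{Dom}(B^{1/2})$, with norm $\|B^{1/2}\cdot\|$, is the trace space of $E(I)$.

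$\bullet$ When $z$ is fixed, we drop it from $\cM_z,\cW_z,\cS_z$.

\section{Preliminaries}\label{sec:pre}

\subsection{The energy space}
For $u\in C_c^\infty(\Omega\setminus\Sigma)$ and Lipschitz $\chi$,
\begin{equation}\label{IMS}
Q(\chi u)=Q(u,\chi^2u)+\int_\Omega u^2|\nabla\chi|^2\dd x .
\end{equation}
If $|\chi|\le\frac12$, add this identity to the one for $(1-\chi^2)^{1/2}$ and use $\lambda_\mu>0$. It follows that multiplication by a Lipschitz function is bounded on $\bH$. Hence \eqref{IMS} extends to $\bH$ and $Q$ is local, which gives a meaning to $Q(u,\zeta)$ in \eqref{weak}. If $w$ is the difference of two solutions and $\chi^2w$ is an admissible test function, the monotonicity of $g$ gives
\begin{equation}\label{cacc}
Q(\chi w)\le\int_\Omega w^2|\nabla\chi|^2\dd x .
\end{equation}

\subsection{The model operator}
Let $Q_0$ be the quadratic form of $-L^0$ on $C_c^\infty(D)$. If $x=e^{-t}\theta$ and $f=|x|^{\frac{N-2}2}u$, then $Q_0(u)=\|f\|_{E(\R)}^2$. When $z\in\Sigma$, the function $|y|^{-\alpha}$ is $L^0$-harmonic. Therefore
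\begin{equation}\label{gs}
\begin{aligned}
Q_0(u)&=\int_D|y|^{-2\alpha}|\nabla(|y|^\alpha u)|^2\dd x,\\
\|B\varphi\|^2&=\kappa_1^2\|\varphi\|^2+\int_S|y|^{-2\alpha}|\nabla_S(|y|^\alpha\varphi)|^2 ,
\end{aligned}
\end{equation}
where $\kappa_1=\frac{N-2}2-\alpha$ is positive by \eqref{assump}.

\begin{lemma}\label{spec}
(i) $B$ has compact resolvent and its eigenvalues are the $\kappa_j$.

(ii) For bounded $I$, the space $E(I)$ embeds in $L^{2N/(N-2)}(I\times S)$, and compactly in $L^{p+1}(I\times S)$.

(iii) If $z\in\Sigma$, then $\int_S|y|^{-1}\varphi^2\le C\|B\varphi\|^2$.
\end{lemma}

\begin{proof}
(i) For $z\in\partial\Omega$ the eigenfunctions are the spherical harmonics which are odd in $y$. Let $z\in\Sigma$. Let $Y$ be a spherical harmonic of degree $\ell$ in $\R^{N-k}$, and put $a_\ell=-H+\sqrt{(H+\ell)^2-\mu}$. Solving recursively in powers of $|y|^2$, we extend each homogeneous polynomial of degree $i$ in $x'$ uniquely to a polynomial $P(x',|y|^2)$, homogeneous of degree $i$ in $x$, such that
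\[
L^0\big(|y|^{a_\ell}Y(y/|y|)P\big)=0.
\]
After multiplication by $|y|^\alpha$, this function is bounded on $S$ and has finite weighted Dirichlet integral in \eqref{gs}. Since $\alpha\le H$, the set $\{y=0\}$ has zero capacity for the weight $|y|^{-2\alpha}$. So its restriction to $S$ lies in $\mathrm{Dom}(B)$ and is an eigenfunction with eigenvalue $a_\ell+i+\frac{N-2}2$, in agreement with \eqref{orders}.

On $S$ we have $|y|^2=1-|x'|^2$. For fixed $\ell$, the restrictions of the $P$ of degree at most $i$ are therefore polynomials in $x'$ of degree at most $i$, and they span all such polynomials by a dimension count. Hence the eigenfunctions just found are complete.

(ii) We have $Q_0(u)\geq c\|u\|_{L^{2N/(N-2)}}^2$. This follows from the Hardy and Sobolev inequalities, except when $z\in\Sigma$ and $\mu=H^2$. In that case $k\geq1$, and it is the Hardy--Sobolev--Maz'ya inequality \cite[Section 2.1.6]{Maz}. Extension from $I$ to $\R$ gives the first embedding. The embedding in $L^2$ is compact by (i), and we interpolate.

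(iii) Integration by parts gives
\[
(N-k-2\alpha-1)\int_D|y|^{-2\alpha-1}w^2\le2\int_D|y|^{-2\alpha}|w||\nabla w| ,
\]
and the constant on the left is at least $1$. Take $w=\chi(|x|)|y|^\alpha\varphi(x/|x|)$ with a fixed $\chi\in C_c^\infty(1,2)$, and use \eqref{gs}.
\end{proof}

By (ii) and H\"older's inequality, on an interval $I$ of length one,
\begin{equation}\label{holder}
\int_{I\times S}|Vfh|\le C\|V\|_{L^q(I\times S)}\|f\|_{E(I)}\|h\|_{E(I)} .
\end{equation}
We shall also use that $v\mapsto g'(v)$ is continuous from $L^{p+1}$ to $L^q$.

\subsection{Cylindrical variables}
Take $z=0$. Near $0$, $\Sigma$ (or $\partial\Omega$) is a $C^2$ graph $y=\Gamma(x')$ with $\Gamma(0)=0$ and $D\Gamma(0)=0$. Put $\Phi(x)=(x',y+\Gamma(x'))$. Put $\rho=d_\Sigma\circ\Phi/|y|$ if $z\in\Sigma$, and $\rho=1$ if $z\in\partial\Omega$. Then $\det D\Phi=1$, $D\Phi=I+O(|x|)$ and $\rho=1+O(|x|)$. For $x=e^{-t}\theta$ with $\theta\in S$ and $t>t_0$, set
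\[
\hat u(t,\theta)=|x|^{\frac{N-2}2}\rho(x)^\alpha u(\Phi(x)),\qquad v=e^{-bt}\hat u .
\]
The letters $v,v',v_j$ always correspond in this way to $u,u',u_j$. We regard $t$ as a function near $z$, and put $\Omega_s=\Omega\setminus\{t\geq s\}$.

\begin{lemma}\label{cyl}
Let the integer $t_0$ be large enough and let $s>t_0$. Then $u\mapsto\hat u$ identifies the elements of $\bH$ supported in $\{t\geq s\}$ with those of $E(\R)$ supported in $[s,\infty)$. For such $u,\zeta$, with $f=\hat u$ and $h=\hat\zeta$,
\begin{align*}
Q(u,\zeta)&=\int\big(\ip{f_t}{h_t}+\ip{Bf}{Bh}+r_t(f,h)\big)\dd t,\\
\int_\Omega g(u)\zeta\dd x&=\int\ip{a\,e^{bt}g(e^{-bt}f)}h\dd t .
\end{align*}
Here $a=1+O(e^{-t})$ is positive, and $r_t$ is bilinear with
\[
|r_t(f,h)|\le\min\{\tfrac12,Ce^{-t}\}\,|f(t)|_1|h(t)|_1 .
\]
Moreover, $\bH$ embeds compactly in $L^{p+1}(\Omega)$.
\end{lemma}

\begin{proof}
Let $z\in\Sigma$, and let $u$ have compact support in the chart, away from $\Sigma$. Near $\Sigma$ one has $\Delta d_\Sigma=(N-k-1)/d_\Sigma+\eta$ with $\eta$ bounded (see \cite[Section 2.1]{GN}). Hence $-L_\mu d_\Sigma^{-\alpha}=\alpha\eta d_\Sigma^{-\alpha-1}$ and
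\[
Q(u)=\int d_\Sigma^{-2\alpha}|\nabla(d_\Sigma^\alpha u)|^2+\alpha\int\eta d_\Sigma^{-1}u^2 .
\]
Let $\tilde u=\rho^\alpha\,u\circ\Phi$. The first integral equals $\int|y|^{-2\alpha}A\nabla(|y|^\alpha\tilde u)\cdot\nabla(|y|^\alpha\tilde u)$ with a matrix $A=I+O(|x|)$. Replacing $A$ by $I$ gives $Q_0(\tilde u)$. The two remaining terms define $r_t$, and they are bounded by means of \eqref{gs} and Lemma \ref{spec}(iii). If $z\in\partial\Omega$, we only need $D\Phi=I+O(|x|)$ and the boundedness of the potential near $z$. The second formula holds with $a=\rho^{-\alpha(p+1)}$. The two norms are equivalent for $t_0$ large, and we pass to the completions.

A partition of unity, charts centred at points of $\Sigma$, and the Sobolev inequality for $Q_0$ give $\bH\subset L^{2N/(N-2)}(\Omega)$. Since also $\bH\subset H^1_{\rm loc}(\Omega\setminus\Sigma)$, the last assertion follows.
\end{proof}

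Let $\cL=-\partial_t^2+B^2$, and let $\cR$ be the operator defined by $\int r_t\dd t$. Near $z$, equation \eqref{eq} becomes
\begin{equation}\label{cyleq}
\cN f:=\cL f+\cR f+a\,e^{bt}g(e^{-bt}f)=0 .
\end{equation}
All equations on cylinders are meant weakly. For $f=e^{bt}v$ and $f'=e^{bt}v'$,
\begin{equation}\label{diff}
\cN f'-\cN f=(\cL+\cR+V)(f'-f),\qquad V=a\int_0^1g'\big(v+\tau(v'-v)\big)\dd\tau\geq0 .
\end{equation}
Put $t_1=t_0+3$. By Proposition \ref{KO} in the Appendix, $\cM_F$ is compact and
\begin{equation}\label{bound}
[v]_s\le C\qquad\text{for all }u\in\cM,\ s\geq t_1-1 .
\end{equation}

\subsection{Profiles}
For $\omega\in\cP$, let $B_\omega=(B^2+g'(\omega))^{1/2}$ and $\cL_\omega=-\partial_t^2+B_\omega^2$. Lemma \ref{spec}(ii), applied to functions independent of $t$, shows that $\mathrm{Dom}(B)$ embeds compactly in $L^{p+1}(S)$. So $B_\omega$ has the same domain as $B$ and has compact resolvent. Put
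\[
J(\varphi)=\frac12\|B\varphi\|^2-\frac{b^2}2\|\varphi\|^2+\frac1{p+1}\int_S|\varphi|^{p+1}.
\]

\begin{lemma}\label{prof}
(i) $\cP$ is compact in $\mathrm{Dom}(B)$, and there is $c_0>0$ such that $J\le-c_0$ on $\cP\setminus\{0\}$.

(ii) If $\omega\in\cP\setminus\{0\}$, then $B_\omega$ has at most $m-1$ eigenvalues in $(0,b]$, counted with multiplicity.
\end{lemma}

\begin{proof}
(i) Testing \eqref{profile} with $\omega$ gives $\|B\omega\|^2+\int|\omega|^{p+1}=b^2\|\omega\|^2$. Thus $\cP$ is bounded, and it is compact by the equation. Also
\begin{equation}\label{Jprof}
J(\omega)=-\frac{p-1}{2(p+1)}\int_S|\omega|^{p+1}.
\end{equation}
It remains to see that $0$ is isolated in $\cP$. Suppose $0\ne\omega_j\to0$. Along a subsequence, $\omega_j/\|\omega_j\|$ converges in $L^{p+1}$ to some $\psi\ne0$ with $B\psi=b\psi$. Testing with $\psi$ gives $\int g(\omega_j)\psi=0$. Dividing by $\|\omega_j\|^p$ and passing to the limit, we get $\int|\psi|^{p+1}=0$, which is absurd.

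(ii) Put $\mathfrak q_\tau(\varphi)=\|B\varphi\|^2-b^2\|\varphi\|^2+\tau\int|\omega|^{p-1}\varphi^2$. Let $W$ be the span of the eigenfunctions in question, so that $\mathfrak q_1\le\mathfrak q_p\le0$ on $W$. By \eqref{profile}, $\omega$ lies in the kernel of $\mathfrak q_1$. Hence $\mathfrak q_p(\omega)>0$, so that $\omega\notin W$, and $\mathfrak q_1\le0$ on $W\oplus\R\omega$.

The elements of this space are continuous on the connected manifold $S$. By unique continuation, $\omega$ vanishes on no open subset of $S$. Therefore
\[
\mathfrak q_0(\varphi)\le-\int_S|\omega|^{p-1}\varphi^2<0\qquad\text{for }0\neq\varphi\in W\oplus\R\omega .
\]
Since $\mathfrak q_0$ has index $m$, we obtain $\dim W+1\le m$.
\end{proof}

\subsection{Linear equations on half-cylinders}
For $\sigma\in\R$, let $X_T^\sigma$ be the space with norm
\[
\|f\|_{\sigma,T}=\Big(\int_T^\infty e^{-2\sigma(t-T)}|f|_1^2\dd t\Big)^{1/2}.
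\]
Let $\mathring X_T^\sigma$ be the subspace where $f(T)=0$, and let $Y_T^\sigma$ be the dual of $\mathring X_T^{-\sigma}$. Given $\omega\in\cP$ and $\sigma\geq0$, put
\[
\pi f=\int_T^{T+1}\Pi f(t)\dd t,
\]
where $\Pi$ is the spectral projection of $B_\omega$ for the interval $(0,\sigma)$.

\begin{lemma}\label{lin}
If $\sigma\geq0$ is not an eigenvalue of $B_\omega$, then $(\cL_\omega,\pi)$ is an isomorphism from $\mathring X_T^\sigma$ onto $Y_T^\sigma\times\mathrm{Ran}\,\Pi$. The norm $K$ of its inverse does not depend on $T$. The kernel of $\cL_\omega$ in $\mathring X_T^\sigma$ is spanned by the functions $\sinh(\kappa(t-T))\psi$ with $B_\omega\psi=\kappa\psi$ and $\kappa<\sigma$.
\end{lemma}

\begin{proof}
For $\kappa$ in the spectrum and $\tau\in\R$ we have $|\kappa^2-(\sigma+i\tau)^2|\geq c(\kappa^2+\tau^2)$. By the Fourier transform, $\cL_\omega$ is an isomorphism between the corresponding spaces on the whole line. Extend a given element of $Y_T^\sigma$ by the Hahn--Banach theorem, solve on the line, and subtract $e^{-(t-T)B_\omega}f(T)\in X_T^0$ from the solution $f$. This shows that $\cL_\omega$ is onto. Its kernel is found by expanding in eigenfunctions, and $\pi$ maps the kernel bijectively onto $\mathrm{Ran}\,\Pi$. Everything is invariant under translation of $T$.
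\end{proof}

\subsection{Topological tools}
We use the following standard facts about separable metric spaces.

(T1) Dimension is monotone under inclusion and does not exceed the upper box dimension. A countable union of compact sets of dimension at most $n$ has dimension at most $n$. So does the limit of an inverse sequence of such sets. See \cite{En,HW}.

(T2) \v Cech cohomology turns inverse limits of compact spaces into direct limits. For a compact pair, $\check H^*(X,A)=H_c^*(X\setminus A)$. See \cite[Chapter 6]{Sp}.

(T3) An increasing union of a sequence of open subsets homeomorphic to $\R^m$ is homeomorphic to $\R^m$ (Brown \cite{Br}).

\section{Boundary value problems with prescribed singularities}\label{sec:bvp}

\subsection{Truncated domains}
Let $\bH_s$ consist of the elements of $\bH$ which vanish on $\{t>s\}$. A \emph{solution in $\Omega_s$} is the restriction to $\Omega_s$ of an element of $\bH$ satisfying \eqref{weak} for all $\zeta\in\bH_s$.

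\begin{lemma}\label{dir}
Let $s\geq t_1+1$. For every $\varphi\in Z$ there is a unique solution in $\Omega_s$ with $\hat u(s)=\varphi$, and it depends continuously on $\varphi$. Moreover, with $C$ independent of $s$,
\begin{equation}\label{lip}
\|\hat u'-\hat u\|_{E(t_1,s)}\le C\|\hat u'(s)-\hat u(s)\|_Z\qquad\text{for all }u,u'\in\cM .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_\varphi\in\bH$ correspond to $(1-|t-s|)_+e^{-|t-s|B}\varphi$. Then $\|U_\varphi\|_{\bH}\le C\|\varphi\|_Z$. Minimizing $\frac12Q(u)+\frac1{p+1}\int|u|^{p+1}$ on $U_\varphi+\bH_s$ gives a solution, which stays bounded when $\varphi$ does.

Given two solutions with data $\varphi$ and $\varphi'$, write $u'-u=U_{\varphi'-\varphi}+w$ in $\Omega_s$, with $w\in\bH_s$. Test the difference of the equations with $w$. By the monotonicity of $g$, \eqref{diff} and \eqref{holder},
\[
\|w\|_{\bH}\le C\big(1+\|V\|_{L^q((s-1,s)\times S)}\big)\|\varphi'-\varphi\|_Z .
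\]
This gives uniqueness and continuity. Together with \eqref{bound} it gives \eqref{lip}.
\end{proof}

\subsection{Finite energy corrections}
Let $F$ be as in Definition \ref{def}. We use the coordinate $t$ near each of its points.

\begin{lemma}\label{corr}
Let $\bK$ be either $\bH$ or the subspace of its elements supported in $\{t\geq T\}$. Let $U$ satisfy $\chi U\in\bH$ for all Lipschitz $\chi$ vanishing near $F$. Suppose that
\[
\Big|Q(U,\zeta)+\int_\Omega g(U)\zeta\Big|\le M\|\zeta\|_{\bH}\qquad\text{for all $\zeta\in\bK$ vanishing near $F$}.
\]
Then there is a unique $w\in\bK$ such that $U+w$ satisfies \eqref{weak} for these $\zeta$, and $\|w\|_{\bH}\le M$. If $\chi U_j\to\chi U$ in $\bH$ for all such $\chi$, with a common bound $M$, then $w_j\to w$ weakly.
\end{lemma}

\begin{proof}
On $\bK\cap\bH_n$ consider the convex functional
\[
\frac12Q(w)+Q(U,w)+\frac1{p+1}\int_\Omega\big(|U+w|^{p+1}-|U|^{p+1}\big).
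\]
It is at least $\frac12\|w\|_{\bH}^2-M\|w\|_{\bH}$, so it has a minimizer $w_n$. Testing the Euler equation with $w_n$ and using the monotonicity of $g$ gives $\|w_n\|_{\bH}\le M$. Since $\bH$ embeds compactly in $L^{p+1}$, any weak limit of $w_n$ is a solution.

Let $w\in\bK$ now be the difference of two solutions. Let $\chi_n$ be $1$ in $\Omega_n$, $0$ on $\{t>n+1\}$, and linear in $t$ in between. By \eqref{cacc},
\[
\lambda_\mu\|\chi_nw\|_{L^2}^2\le Q(\chi_nw)\le C\sum_{z\in F}\int_n^{n+1}\|\hat w\|^2\dd t\to0 ,
\]
because $\hat w\in E(t_1,\infty)$ and $\kappa_1>0$. So $w=0$. The last assertion follows from the bound, compactness and uniqueness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmML}}]
Choose $T$ so that each $u_z$ is a solution on $\{t>T\}$. Let $U=\sum_z\chi_zu_z$, where $\chi_z$ is a cut-off near $z$ equal to $0$ for $t<T+1$ and to $1$ for $t>T+2$. Then $U$ is a solution for $t>T+2$. Splitting $\zeta$ by another cut-off, we see that Lemma \ref{corr} applies with $\bK=\bH$, with $M$ controlled by the norms $\|\hat u_z\|_{E(T+1,T+3)}$. This gives existence and uniqueness. As $\cM_F$ is compact, it also shows that $u$ depends continuously on the $\hat u_z\in E_{\rm loc}(T,\infty)$.

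The resulting map $\prod_z\cM_z\to\cM_F$ has a continuous inverse. It is obtained by regarding $u\in\cM_F$ as a local solution at each $z$ and applying the above with $\{z\}$ in place of $F$.
\end{proof}

We can also move a singularity from $\Omega$ to a half-cylinder.

\begin{lemma}\label{G}
Let $\omega\in\cP$, $T\geq t_1$ and $u\in\cM$. There is a unique solution $f=G_T^\omega u$ of \eqref{cyleq} on $(T,\infty)$ with $f(T)=e^{bT}\omega$ and $f-\hat u\in X_T^0$. It satisfies
\begin{equation}\label{Gest}
\sup_{s\geq T}\,[e^{-bt}G_T^\omega u-\omega]_s\le C\sup_{s\geq T}\,[v-\omega]_s ,
\end{equation}
with $C$ independent of $T$. The map $G_T^\omega$ is injective and $\pi\circ G_T^\omega$ is continuous.
\end{lemma}

\begin{proof}
Apply Lemma \ref{corr} with the second choice of $\bK$ and with
\[
\hat U=\hat u+(1-|t-T|)_+(e^{bt}\omega-\hat u).
\]
By \eqref{diff} and \eqref{bound} we may take $M=Ce^{bT}[v-\omega]_T$. Hence $\|f-\hat u\|_{0,T}\le Ce^{bT}[v-\omega]_T$, which implies \eqref{Gest}. Continuity follows from Lemma \ref{corr}, as $\pi$ has finite rank. Injectivity is the uniqueness in Theorem \ref{thmML}.
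\end{proof}

\subsection{Solutions near a profile}
Say that a function $f$ on $(T,\infty)\times S$ is \emph{$\delta$-close to $\omega$} if $[e^{-bt}f-\omega]_s\le\delta$ for all $s\geq T$.

\begin{lemma}\label{near}
Let $\omega\in\cP$, and let $\sigma\geq0$ not be an eigenvalue of $B_\omega$. There are $\delta,\ep>0$ such that the following holds for all large $T$.

(i) If $f,f'$ are solutions of \eqref{cyleq} which are $\delta$-close to $\omega$, and $f'-f\in\mathring X_T^\sigma$, then $\|f'-f\|_{\sigma,T}\le2K\|\pi(f'-f)\|$.

(ii) Let $\sigma\le b$, let $f_0$ be $\frac\delta2$-close to $\omega$, and let $\xi\in\mathrm{Ran}\,\Pi$. Suppose that $\|\cN f_0\|_{Y_T^\sigma}+\|\xi\|\le\ep e^{bT}$. Then \eqref{cyleq} has a solution $f\in f_0+\mathring X_T^\sigma$ which is $\delta$-close to $\omega$ and satisfies $\pi(f-f_0)=\xi$.
\end{lemma}

\begin{proof}
If $f,f'$ are $\delta$-close to $\omega$, the potential $V$ in \eqref{diff} is close to $g'(\omega)$ in $L^q((s,s+1)\times S)$, uniformly in $s\geq T$. By \eqref{holder} and Lemma \ref{cyl}, for $\delta$ small and $T$ large,
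\[
\|\cN f'-\cN f-\cL_\omega(f'-f)\|_{Y_T^\sigma}\le\frac1{2K}\|f'-f\|_{\sigma,T}.
\]
Now (i) follows from Lemma \ref{lin}.

If $\sigma\le b$, then $[e^{-bt}h]_s\le Ce^{-bT}\|h\|_{\sigma,T}$ for $s\geq T$. So for small $\ep$, the function $f_0+h$ is $\delta$-close to $\omega$ whenever $h$ lies in the ball of radius $2K\ep e^{bT}$ of $\mathring X_T^\sigma$. The map
\[
h\mapsto(\cL_\omega,\pi)^{-1}\big(\cL_\omega h-\cN(f_0+h),\,\xi\big)
\]
is then a contraction of this ball, which proves (ii).
\end{proof}

\section{Weak singularities}\label{sec:weak}

\subsection{The energy}
For integers $n\geq t_1$ put
\[
\cE_n(v)=\int_n^{n+1}\Big(J(v(t))-\frac12\|v_t\|^2\Big)\dd t .
\]

\begin{lemma}\label{mono}
There is $C_1$ such that $e_n(u)=\cE_n(v)-C_1e^{-n}$ is nondecreasing in $n$ for every $u\in\cM$. Its limit $e_\infty(u)$ is finite, and
\begin{equation}\label{diss}
2b\int_{n+1}^\infty\|v_t\|^2\dd t\le e_\infty(u)-e_n(u).
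\end{equation}
\end{lemma}

\begin{proof}
Let $I=(n-1,n+3)$. By convex minimization there is a solution $\bar f=e^{bt}\bar v\in E(I)$ of $\cL\bar f+e^{bt}g(\bar v)=0$ with the same end values as $\hat u$. Test the difference of the two equations with $\hat u-\bar f$. The monotonicity of $g$, Lemma \ref{cyl} and \eqref{bound} give $\|v-\bar v\|_{E(I)}\le Ce^{-n}$.

The equation for $\bar v$ is autonomous:
\begin{equation}\label{auto}
-\bar v_{tt}-2b\bar v_t+(B^2-b^2)\bar v+g(\bar v)=0 .
\end{equation}
The difference quotients of $\bar v$ in $t$, multiplied by $e^{bt}$, therefore solve equations $\cL h+Vh=0$ with $V\geq0$. By \eqref{cacc2}, $\bar v_t\in E_{\rm loc}(I)$. We may thus multiply \eqref{auto} by $\bar v_t$, and we get $\frac{\mathrm d}{\mathrm dt}\big(J(\bar v)-\frac12\|\bar v_t\|^2\big)=2b\|\bar v_t\|^2$. Hence
\[
\cE_{n+1}(\bar v)-\cE_n(\bar v)=2b\int(1-|t-n-1|)_+\|\bar v_t\|^2\dd t .
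\]
Both sides are Lipschitz on bounded subsets of $E(I)$. So the same identity holds for $v$, with an error $O(e^{-n})$ uniform in $u$. Choose $C_1$ to absorb this error and sum over $n$. Finiteness follows from \eqref{bound}.
\end{proof}

\begin{proposition}\label{dich}
Theorem \ref{thmstrong}(i) holds. Moreover, $\cW$ is open in $\cM$, and $[v]_s\to0$ as $s\to\infty$, uniformly for $u$ in compact subsets of $\cW$.
\end{proposition}

\begin{proof}
By Proposition \ref{KO} and \eqref{diss}, the translates $v(\cdot+s)$ are precompact in $E_{\rm loc}$ as $s\to\infty$, and their limit points solve \eqref{auto} and do not depend on $t$. These limit points form a nonempty compact connected subset of $\cP$, on which $J=e_\infty(u)$. It is the limit set of $u$, because $r^{-1}\Phi(rx)\to x$ in $C^1_{\rm loc}$ and $\rho(rx)\to1$ as $r\to0$.

In the chart, $|u|^{p+1}\dd x=a\,e^{2bt}|v|^{p+1}\dd t\dd\theta$. By \eqref{bound} and \eqref{Jprof}, the limit in \eqref{density} exists and equals $\frac1{2b}\int_S|\omega|^{p+1}$ for any $\omega$ in the limit set. This proves Theorem \ref{thmstrong}(i).

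It also shows that $e_\infty=0$ on $\cW$, while $e_\infty\le-c_0$ on $\cS$ by Lemma \ref{prof}(i). Thus $\cW=\bigcup_n\{e_n>-c_0\}$ is open.

On a compact subset of $\cW$, Dini's theorem gives $e_n\to0$ uniformly. Take $u_j$ in this subset and $s_j\to\infty$. By \eqref{diss}, every limit point of $v_j(\cdot+s_j)$ is a profile with $J=0$, and hence is zero.
\end{proof}

\subsection{Decay}
Fix $\ep_0\in(0,b-\kappa_m)$. The point of the next lemma is that $b$ may be an eigenvalue of $B$.

\begin{lemma}\label{decay}
If $u\in\cW$, then $[v]_s=O(e^{-\ep_0s})$.
\end{lemma}

\begin{proof}
Put $A(s)=\sup_{t\geq t_1}e^{-\ep_0(s-t)_+}[v]_t$. This function is nonincreasing, and we may assume that it is positive.

\smallskip
\noindent\textbf{Step 1: limits of normalized translates.} Let $s_j\to\infty$ and $w_j=v(\cdot+s_j)/A(s_j)$. Then $[w_j]_t\le\max\{1,e^{-\ep_0t}\}$. Use \eqref{diff} for the pair $0,\hat u$, whose potential tends to zero, and Lemma \ref{comp}. A subsequence of $w_j$ converges in $E_{\rm loc}(\R)$ to some $w$ with $\cL(e^{bt}w)=0$.

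The Fourier modes of $w$ are combinations of $e^{(\pm\kappa_i-b)t}$. The growth bound allows only exponents in $[-\ep_0,0]$. By the choice of $\ep_0$, $w$ is a constant $\psi\in\ker(B-b)$, possibly zero.

\smallskip
\noindent\textbf{Step 2: all such limits vanish.} Let $P$ be the projection onto $\ker(B-b)$. Take $0\le\eta\in C_c^\infty(0,1)$ with integral one, and put
\[
\zeta(s)=\int\eta(t-s)P(v_t+2bv)\dd t .
\]
Testing \eqref{cyleq} with $\eta(t-s)e^{-bt}\varphi$, where $\varphi\in\ker(B-b)$, gives
\[
\zeta'(s)=\int\eta(t-s)P\big(a\,g(v)\big)\dd t+O\big(e^{-s}[v]_s\big).
\]
Along a subsequence as in Step 1, $\zeta(s_j)/A(s_j)\to2b\psi$. The scalar product of $\zeta(s_j)$ with the last integral, divided by $A(s_j)^{p+1}$, tends to $2b\int_S|\psi|^{p+1}$. This is positive if $\psi\ne0$. Hence, for each $\delta>0$ and all large $s$,
\[
\|\zeta(s)\|\geq\delta A(s)\quad\Longrightarrow\quad\frac{\mathrm d}{\mathrm ds}\log\|\zeta(s)\|\geq-\frac C\delta e^{-s}.
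\]
Suppose that $\|\zeta(s_*)\|\geq2\delta A(s_*)$ for some sufficiently large $s_*$. Since $A$ is nonincreasing, a continuity argument gives $\|\zeta(s)\|\geq\frac12\|\zeta(s_*)\|\geq\delta A(s)$ for all $s\geq s_*$. This contradicts $[v]_s\to0$. So $\zeta=o(A)$, every limit $\psi$ is zero, and $[v]_s=o(A(s))$.

\smallskip
\noindent\textbf{Step 3: end of proof.} For large $s$,
\[
A(s+1)\le\max\Big\{e^{-\ep_0}A(s),\ \sup_{t\geq s}\,[v]_t\Big\}=e^{-\ep_0}A(s).\qedhere
\]
\end{proof}

\subsection{Classification}
Fix $\sigma_0\in(b-\ep_0,b)$. Then $B$ has exactly $m$ eigenvalues below $\sigma_0$, and $\hat u\in X_T^{\sigma_0}$ for every $u\in\cW$ by Lemma \ref{decay}.

\begin{proposition}\label{cell}
$\cW$ is homeomorphic to $\R^m$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{near} with $\omega=0$, $\sigma=\sigma_0$ and $f_0=0$, so that $\mathrm{Ran}\,\Pi\cong\R^m$. For large $T$ and $\|\xi\|<\ep e^{bT}$, there is a unique solution $f_\xi\in\mathring X_T^{\sigma_0}$ which is $\delta$-close to $0$ and has $\pi f_\xi=\xi$. It is Lipschitz in $\xi$.

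Let $u_\xi\in\cM$ correspond to $f_\xi$ by Theorem \ref{thmML}. Then $u_\xi\in\cW$ and $G_T^0u_\xi=f_\xi$. The map $\xi\mapsto u_\xi$ is continuous and has the continuous left inverse $\pi\circ G_T^0$. So its image $O_T$ is homeomorphic to an open ball of $\R^m$.

We claim that every compact subset of $\cW$ lies in $O_T$ for large $T$. By Proposition \ref{dich} and \eqref{Gest}, for large $T$ and all $u$ in that subset, $G_T^0u$ is $\delta$-close to $0$ and $\xi=\pi G_T^0u$ satisfies $\|\xi\|<\ep e^{bT}$. Since $G_T^0u\in\mathring X_T^{\sigma_0}$, it equals $f_\xi$. Hence $u=u_\xi$.

Being open in $\cM$, the space $\cW$ is locally compact and $\sigma$-compact. The claim shows that it is an $m$-manifold. By invariance of domain, each $O_T$ is open in $\cW$. Shrinking the ball slightly, we see that each compact subset of $\cW$ lies in a relatively compact open set homeomorphic to $\R^m$. So $\cW$ is an increasing union of such sets, and (T3) applies.
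\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmweak}}]
Put $\ep_1=\min\{1,(p-1)\ep_0\}$. For $u,u'\in\cW$, Lemma \ref{decay} shows that the potential in \eqref{diff} satisfies $\|V\|_{L^q((s,s+1)\times S)}=O(e^{-\ep_1s})$. Hence $\cR+V$ maps $X_T^\sigma$ into $Y_T^{\sigma-\ep_1}$ for every $\sigma$.

Let $h=\min\{t-T,1\}(\hat u'-\hat u)$. Suppose that $h\in\mathring X_T^\sigma$, where $\sigma>0$ is not an eigenvalue of $B$. This is true for $\sigma=\sigma_0$. Let $\sigma'\geq0$ be a number in $[\sigma-\ep_1,\sigma)$ which is not an eigenvalue. Then $\cL h\in Y_T^{\sigma'}$, and Lemma \ref{lin} gives
\[
h-\sum_{\sigma'<\kappa<\sigma}e^{\kappa t}\psi_\kappa\in X_T^{\sigma'},\qquad B\psi_\kappa=\kappa\psi_\kappa .
\]
If the sum is not zero, its leading term yields \eqref{lead}. Otherwise we repeat the argument with $\sigma'$ in place of $\sigma$. If all the sums vanished, we would reach $h\in X_T^0$ in finitely many steps, and Theorem \ref{thmML} would give $u'=u$.

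Conversely, let $B\psi=\kappa\psi$ with $\kappa<b$, and put $f_0=\hat u+e^{\kappa t}\psi$. Then $\cN f_0=(\cR+V)e^{\kappa t}\psi$, where $V$ decays as above because $\kappa<b-\ep_0$. Choose $\sigma>0$ in $(\kappa-\ep_1,\kappa)$, not an eigenvalue. Then $\|\cN f_0\|_{Y_T^\sigma}=O(e^{(\kappa-\ep_1)T})=o(e^{bT})$. For large $T$, Lemma \ref{near}(ii) with $\omega=0$ and $\xi=0$ gives a solution in $f_0+\mathring X_T^\sigma$. The element $u'\in\cM$ associated with it by Theorem \ref{thmML} lies in $\cW$ and satisfies \eqref{lead}.
\end{proof}

\section{Strong singularities}\label{sec:strong}

\begin{proof}[\textbf{Proof of Theorem \ref{thmstrong}}]
Part (i) was proved in Proposition \ref{dich}.

(ii) Let $f_0=e^{bt}\omega$, so that $\cN f_0=\cR f_0+(a-1)e^{bt}g(\omega)$. Choose $\sigma>0$ in $(b-1,b)$, not an eigenvalue of $B_\omega$. Then $\|\cN f_0\|_{Y_T^\sigma}=O(e^{(b-1)T})$. Lemma \ref{near}(ii) and Theorem \ref{thmML} give $u\in\cM$ with $\hat u-e^{bt}\omega\in X_T^\sigma$. This $u$ has limit profile $\omega$.

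(iii) Let $\omega\in\cP\setminus\{0\}$. Choose $\sigma>b$ so that $B_\omega$ has no eigenvalue in $(b,\sigma]$. By Lemma \ref{prof}(ii), $\dim\mathrm{Ran}\,\Pi\le m-1$. Let $\delta$ be given by Lemma \ref{near}, and put $\delta_\omega=\delta/C$ with $C$ as in \eqref{Gest}. Consider the compact sets
\[
\cS_{\omega,T}=\{u\in\cM:\ [v-\omega]_s\le\delta_\omega\text{ for all }s\geq T\}.
\]
For $u,u'\in\cS_{\omega,T}$, the solutions $G_T^\omega u$ and $G_T^\omega u'$ are $\delta$-close to $\omega$. Their difference vanishes at $T$, and it lies in $X_T^\sigma$ because $\sigma>b$. By Lemmas \ref{near}(i) and \ref{G}, for large $T$ the continuous map $\pi\circ G_T^\omega$ is injective on $\cS_{\omega,T}$. Hence $\dim\cS_{\omega,T}\le m-1$.

Cover the compact set $\cP\setminus\{0\}$ by finitely many balls of $\mathrm{Dom}(B)$ with centres $\omega_i$ and radii $\delta_{\omega_i}/2$. Every strong singularity with a limit profile lies in some $\cS_{\omega_i,T}$ for all large integers $T$. The first assertion now follows from (T1). The second follows from (T1) and Proposition \ref{cell}.
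\end{proof}

\section{Dimension and topology of the solution set}\label{sec:dim}

To treat solutions which may have no limit profile, we estimate how volumes change as one moves away from $z$.

Let $\Lambda\geq2$. Let $V\geq0$ be a function on $(-\infty,\Lambda)\times S$ whose $L^q$ norms over unit intervals are bounded. For $\varphi\in Z$, there is a unique $h\in E(-\infty,\Lambda)$ with $\cL h+Vh=0$ and $h(\Lambda)=\varphi$. Put $\mathbb T_V\varphi=h(0)$. The following bound does not depend on $V$.

\begin{lemma}\label{vol}
The operator $\mathbb T_V$ is compact on $Z$. The product of its first $j$ singular values is at most $(2\kappa_1)^{-j/2}e^{-(\Lambda-1)(\kappa_1+\dots+\kappa_j)}$.
\end{lemma}

\begin{proof}
Testing with cut-offs of $h$ shows that, for almost every $t$,
\begin{equation}\label{flux}
\ip{h_t(t)}{h(t)}=\int_{-\infty}^t\big(|h|_1^2+\ip{Vh}h\big)\geq\int_{-\infty}^t2\ip{Bh}{h_t}=\|h(t)\|_Z^2 .
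\end{equation}
The first integral is nondecreasing in $t$. Integrating over $(0,1)$, we get
\begin{equation}\label{smooth}
\|h(0)\|_Z^2\le\tfrac12\|h(1)\|^2\le\tfrac12\|\varphi\|^2 .
\end{equation}
Since $Z$ embeds compactly in $L^2(S)$, $\mathbb T_V$ is compact.

Let $\varphi_1,\dots,\varphi_j$ be orthonormal in $Z$, with corresponding solutions $h_1,\dots,h_j$. Let $M(t)$ be the Gram matrix of the $h_i(t)$ in $L^2(S)$, and $M_Z(t)$ their Gram matrix in $Z$. Applying \eqref{flux} and \eqref{smooth} to linear combinations gives $M'\geq2M_Z$ and $M_Z(0)\le\frac12M(1)$. Also $M(\Lambda)\le\kappa_1^{-1}I$.

We may assume that $M(1)$ is invertible. Then so is $M(t)$ for $t\geq1$, and
\[
(\log\det M)'\geq2\,\mathrm{tr}(M^{-1}M_Z)\geq2(\kappa_1+\dots+\kappa_j),
\]
because $\mathrm{tr}(M^{-1}M_Z)$ is the trace of the form of $B$ on a $j$-dimensional subspace. Therefore
\[
\det M_Z(0)\le(2\kappa_1)^{-j}e^{-2(\Lambda-1)(\kappa_1+\dots+\kappa_j)}.\qedhere
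\]
\end{proof}

\begin{lemma}\label{linz}
Given $\Lambda\geq2$ and $\ep>0$, there are $r_0>0$ and $s_0$ with the following property. Let $s\geq s_0$ and $u,u'\in\cM$. Suppose that $\varphi=(v'-v)(s+\Lambda)$ satisfies $\|\varphi\|_Z\le r_0$. Then
\[
\|(v'-v)(s)-e^{b\Lambda}\mathbb T_V\varphi\|_Z\le\ep\|\varphi\|_Z,
\]
where $V(t)=g'(v(t+s))$ for $t+s>t_1$ and $V(t)=0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $u_j,u_j'$, with $s_j\to\infty$ and $\|\varphi_j\|_Z\to0$. By \eqref{lip}, $\varphi_j\ne0$ and the functions
\[
h_j(t)=e^{bt}(v_j'-v_j)(t+s_j)/\|\varphi_j\|_Z
\]
are bounded in $E(t_1-s_j,\Lambda)$. Along a subsequence, $v_j(\cdot+s_j)$ and $v_j'(\cdot+s_j)$ therefore converge to the same limit $\bar v$ in $E(-R,\Lambda)$, for every $R$. So $V_j$ and the translated potentials from \eqref{diff} both converge to $g'(\bar v)$, locally in $L^q$.

Let $\tilde h_j\in E(-\infty,\Lambda)$ solve $\cL\tilde h_j+V_j\tilde h_j=0$ with $\tilde h_j(\Lambda)=h_j(\Lambda)$. These functions minimize the associated energy, so they are bounded in $E(-\infty,\Lambda)$ by \eqref{bound}.

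Pass to weak limits of $h_j$ and $\tilde h_j$. Both limits lie in $E(-\infty,\Lambda)$, solve $\cL h+g'(\bar v)h=0$, and have the same trace at $\Lambda$. Hence they coincide. By Lemma \ref{comp} the convergence is strong near $t=0$. Thus $h_j(0)-\tilde h_j(0)\to0$ in $Z$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Compactness is in Proposition \ref{KO}. Part (ii) is Propositions \ref{dich} and \ref{cell}, and it implies $\dim\cM\geq m$.

\smallskip
\noindent\textbf{Step 1: cohomology.} For integers $n>t_1$, let $\mathcal C_n\subset Z$ be the closed convex hull of the traces $\hat u(n)$ of all solutions in $\Omega_{n+1}$. It is compact by Proposition \ref{KO}. Solving the Dirichlet problem in $\Omega_{n+1}$ and taking the trace at $n$ defines a continuous map $\mathcal C_{n+1}\to\mathcal C_n$.

By the uniqueness in Lemma \ref{dir}, $u\mapsto(\hat u(n))_n$ is a continuous bijection from $\cM$ onto the inverse limit of these maps, hence a homeomorphism. Each $\mathcal C_n$ is contractible. By (T2), $\cM$ has the cohomology of a point.

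The set $\cS=\cM\setminus\cW$ is compact. It is nonempty because $\R^m$ is not compact. The exact sequence of the pair $(\cM,\cS)$ gives $\tilde H^i(\cS)\cong H_c^{i+1}(\R^m)$ for all $i$. This proves (iii).

\smallskip
\noindent\textbf{Step 2: covering the image of a ball.} Let $n=m^*$, $\kappa=\kappa_{n+1}$ and $\Theta_j=\sum_{i\le j}(\kappa-\kappa_i)$. Then $\Theta_j\le\Theta_n$ for all $j$, and $\Theta_{j_0}<0$ for some $j_0$. By the definition of $m^*$ we have $\sum_{i\le n+1}\kappa_i>(n+1)b$. Hence $\kappa>b$ and
\begin{equation}\label{KY}
\frac{\Theta_n}{\kappa-b}<n+1 .
\end{equation}
Put $\vartheta=e^{-\Lambda(\kappa-b)}$, and let $\mathsf s_1\geq\mathsf s_2\geq\cdots$ be the singular values of $e^{b\Lambda}\mathbb T_V$. From now on $C$ does not depend on $\Lambda$ or $V$. Lemma \ref{vol} gives
\[
\mathsf s_1\cdots\mathsf s_j\,\vartheta^{-j}\le Ce^{\Lambda\Theta_j}\qquad\text{for }j\le j_0 .
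\]
So for large $\Lambda$, the number $j$ of singular values exceeding $\vartheta$ is less than $j_0$. The image of the unit ball is an ellipsoid. Subdividing its first $j$ axes, we cover it by at most
\[
\prod_{i\le j}\frac{2\mathsf s_i}{\vartheta}\le Ce^{\Lambda\Theta_n}
\]
balls of radius $\sqrt{j_0}\,\vartheta$.

\smallskip
\noindent\textbf{Step 3: end of proof.} Take $r_0$ and $s_0$ from Lemma \ref{linz} with $\ep=\vartheta$, and put
\[
\mathcal X_i=\{v(s_0+i\Lambda):u\in\cM\}\subset Z .
\]
By \eqref{lip} there are natural continuous surjections $\mathcal X_{i+1}\to\mathcal X_i$. By Lemma \ref{linz} and Step 2, they map any set of diameter at most $r\le r_0$ into a union of $Ce^{\Lambda\Theta_n}$ sets of diameter at most $C\vartheta r$. We take $\Lambda$ so large that $C\vartheta<1$.

The union of the $\mathcal X_i$ is precompact by Proposition \ref{KO}. So each $\mathcal X_i$ is covered by $N_0$ sets of diameter at most $r_0$, with $N_0$ independent of $i$. Starting from $\mathcal X_{i+l}$, we cover $\mathcal X_i$ by $N_0(Ce^{\Lambda\Theta_n})^l$ sets of diameter at most $(C\vartheta)^lr_0$. Thus the upper box dimension of $\mathcal X_i$ is at most
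\[
\frac{\Lambda\Theta_n+\log C}{\Lambda(\kappa-b)-\log C}.
\]
By \eqref{KY} this is less than $n+1$ for large $\Lambda$. Hence $\dim\mathcal X_i\le n$ for all $i$. By Lemma \ref{dir}, $\cM$ embeds in the inverse limit of the $\mathcal X_i$, and (T1) gives $\dim\cM\le m^*$.
\end{proof}

\appendix
\section{A priori estimates}

This appendix uses only \eqref{IMS}, \eqref{cacc} and Lemmas \ref{spec} and \ref{cyl}. Let $I'\Subset I$ be bounded open intervals. Let $\|\cdot\|_*$ be the dual norm for the elements of $E(I)$ with zero end values. If $V\geq0$ and $(\cL+\cR+V)h=\phi$ in $I$, then
\begin{equation}\label{cacc2}
\|h\|_{E(I')}\le C\big(\|h\|_{L^2(I\times S)}+\|\phi\|_*\big).
\end{equation}
To see this, test with $\chi(t)^2h$ and use the bound $\frac12$ for $r_t$. The same estimate holds without $\cR$.

\begin{lemma}\label{comp}
Let $h_j$ be bounded in $E(I)$. Suppose that $\cL h_j$, or $(\cL+\cR)h_j$, is the sum of a sequence bounded in $L^{(p+1)/p}(I\times S)$ and a sequence tending to zero in $\|\cdot\|_*$. Then $h_j$ is precompact in $E(I')$.
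\end{lemma}

\begin{proof}
By Lemma \ref{spec}(ii) and duality, there is a subsequence along which $h_j$ converges in $L^2$ and the right-hand sides converge in $\|\cdot\|_*$. Apply \eqref{cacc2} to $h_i-h_j$.
\end{proof}

The last statement is an energy form of the Keller--Osserman estimate.

\begin{proposition}\label{KO}
(i) The solutions of \eqref{cyleq} on a fixed interval $I\subset(t_0,\infty)$ form a precompact subset of $E(I')$.

(ii) $\cM_F$ is compact and \eqref{bound} holds.

(iii) If $u_j\in\cM$ and $s_j\to\infty$, then a subsequence of $v_j(\cdot+s_j)$ converges in $E_{\rm loc}(\R)$ to a solution of \eqref{auto}.
\end{proposition}

\begin{proof}
Let $\chi\geq0$ be Lipschitz and supported in the region where $u$ is a solution. Test with $\chi^{2q}u$ and use \eqref{IMS}. Since $2q-2=2q\cdot\frac2{p+1}$, Young's inequality gives
\begin{align*}
Q(\chi^qu)+\int|u|^{p+1}\chi^{2q}&=q^2\int u^2\chi^{2q-2}|\nabla\chi|^2\\
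&\le\int|u|^{p+1}\chi^{2q}+C\int|\nabla\chi|^{2q}.
\end{align*}
So $Q(\chi^qu)\le C\int|\nabla\chi|^{2q}$. With Lemma \ref{comp} this proves (i). With \eqref{cacc} and the compact embedding of $\bH$, it proves that $\cM_F$ is compact.

Now let $\chi=\chi(t)$ be $1$ on $(s,s+1)$ and $0$ outside $(s-1,s+2)$, with $|\chi'|\le1$. Then $\int|\nabla\chi|^{2q}\le Ce^{(2q-N)s}=Ce^{2bs}$, which gives \eqref{bound}. Finally, (iii) follows from \eqref{bound} and Lemma \ref{comp} applied to $e^{bt}v_j(t+s_j)$, since the translates of $\cR$ and of $a-1$ tend to zero.
\end{proof}

\end{document}
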